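# Superfluid Density of the Three-Dimensional Dilute Bose Gas beyond Landau's Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the normal density of the homogeneous dilute Bose gas to two loops, for any ratio of the temperature to the interaction energy. The correction to Landau's formula is an explicit double integral of elementary functions, which we expand analytically at low and high temperature. Combined with published results for the critical region, it determines the superfluid fraction through second order in $an^{1/3}$ from zero temperature up to the transition. No restriction on $na\Lambda_{th}^2$ is needed.

## I. Introduction

Atomic Bose gases can now be held in almost uniform traps [1], and both first and second sound have been observed in such a sample [2]. The velocities of these modes depend on the superfluid density $n_s$. It is therefore desirable to know $n_s$ accurately as a function of the density $n$, the temperature $T$ and the scattering length $a$.

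Bijlsma and Stoof showed that nonuniversal properties of this kind follow from a renormalization group flow whose initial values are fixed by two-body scattering [3]. They predicted an upward shift of the critical temperature and calculated $n_s$ for $na\Lambda_{th}^2\ll1$, where $\Lambda_{th}$ is the thermal wavelength. Their truncation has no small parameter, and infrared divergences prevented them from leaving this regime. The critical temperature has since been brought under control [4,5]. With $\gamma=an^{1/3}$ and $T_0$ the ideal gas value, Arnold, Moore and Tomášik [6] found

$$
T_c/T_0=1+(1.32\pm0.02)\gamma+[19.7518\ln\gamma+75.7\pm0.4]\gamma^2+\dots \tag{1}
$$

The superfluid density is known less well. The systematic treatment of Capogrosso-Sansone *et al.* [7] arrives at Landau's one-loop formula [8]. These authors also show that their accuracy cannot be improved with independent Bogoliubov quasiparticles. Recent work uses the same formula [9], while functional renormalization again relies on a truncation [10]. Controlled results beyond one loop are available for the *classical* field: Burnett, Strösser and Dohm calculated its helicity modulus to two loops [11], and Prokof'ev, Ruebenacker and Svistunov obtained its scaling functions by simulation [12]. These results do not apply when $na\Lambda_{th}^2\gtrsim1$, and they miss quantum corrections at all temperatures.

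Here we calculate the complete two-loop normal density of the quantum gas. Our tools are the interaction corrections to the quasiparticle energy, which have a long history at zero [13] and nonzero [14] temperature, and the dimensionally regularized loop expansion of Braaten and Nieto [15]. The idea of a Landau function for Bose quasiparticles is familiar from roton liquid theory [16]. To our knowledge, the resulting correction to the normal density of the dilute gas has not been given before. We work in perturbation theory, and remainders are estimated by power counting.

In Sec. II we set up the loop expansion. In Sec. III we derive the main result, Eqs. (16)–(19), and analyze its limits. In Sec. IV we join it to the critical region, and Sec. V contains our conclusions. Two longer calculations are placed in the appendices.

## II. The Loop Expansion

We put $\hbar=m=k_B=1$, so that $\Lambda_{th}^2=2\pi/T$, and write $\int_{\bf k}=\int d^3k/(2\pi)^3$. The Hamiltonian is

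$$
H=\int d{\bf r}\left[\tfrac12|\nabla\psi|^2+\tfrac g2|\psi|^4\right],\qquad g=4\pi a>0 .
$$

In dimensional regularization this value of $g$ needs no correction and operator ordering is immaterial [15]. We assume that the range of the true potential is of order $a$. Its shape then does not contribute at the order considered.

Let the condensate be at rest and let the thermal cloud move with velocity ${\bf w}$. With ${\bf K}$ the total momentum, the thermodynamic potential and the total and normal densities are

$$
\Omega=-\frac TV\ln{\rm Tr}\,e^{-(H-\mu \hat N-{\bf w\cdot K})/T},\qquad
n=-\frac{\partial\Omega}{\partial\mu},\qquad
n_n=n-n_s=-\frac{\partial^2\Omega}{\partial w^2}, \tag{2}
$$

where the derivatives are taken at $w=0$.

We substitute $\psi=\sqrt{\mu/g}+(\sigma+i\chi)/\sqrt2$. The cubic and quartic terms are

$$
H_3=\sqrt{\frac{g\mu}{2}}\int d{\bf r}\,\sigma(\sigma^2+\chi^2),\qquad
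H_4=\frac g8\int d{\bf r}\,(\sigma^2+\chi^2)^2 . \tag{3}
$$

The quadratic part is diagonalized by

$$
\sigma=\sum_{\bf k}\frac{b_{\bf k}e^{i{\bf k\cdot r}}+{\rm h.c.}}{\sqrt{2Vz_k}},\qquad
\chi=\sum_{\bf k}\sqrt{\frac{z_k}{2V}}\left(-ib_{\bf k}e^{i{\bf k\cdot r}}+{\rm h.c.}\right), \tag{4}
$$

where $\epsilon_k=k^2/2$, $E_k=\sqrt{\epsilon_k(\epsilon_k+2\mu)}$ and $z_k=E_k/\epsilon_k$. The occupation numbers are $N_{\bf k}=N(E_k-{\bf w\cdot k})$, with $N(E)=1/(e^{E/T}-1)$. We abbreviate ${\cal N}=N+\frac12$, and primes on $N$ denote energy derivatives. The local fluctuations are

$$
S=\langle\sigma^2\rangle=\int_{\bf k}\frac{{\cal N}_{\bf k}}{z_k},\qquad
P=\langle\chi^2\rangle=\int_{\bf k}z_k\,{\cal N}_{\bf k}. \tag{5}
$$

To one loop, $\Omega=-\mu^2/2g+\int_{\bf k}[E_k/2-T\ln(1+N_{\bf k})]$. This gives

$$
n=\frac\mu g-S(\mu),\qquad n_n=L(\mu)\equiv-\frac13\int_{\bf k}k^2N_k' , \tag{6}
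$$

the second relation being Landau's formula.

At high temperature, $\mu$ contains a large Hartree–Fock shift. We remove it by using

$$
\Delta=gn_s,\qquad \tau=T/\Delta
$$

as variables. A further loop then costs a factor $g\sqrt\Delta$ for $\tau\lesssim1$ and a factor $gT/\sqrt\Delta$ for $\tau\gg1$. The expansion thus holds everywhere outside the critical region $n_s\lesssim gT^2$.

## III. The symmetry broken phase

### A. The two-loop thermodynamic potential

At first order, $H_4$ contributes $g(3S^2+2SP+3P^2)/8$. Contracting two fields in $H_3$ leaves the linear term $\sqrt{g\mu/2}\,(3S+P)\sigma$. Since a uniform $\sigma$ costs an energy density $\mu\sigma^2$, this term contributes $-g(3S+P)^2/8$. The sum is

$$
\Omega_2^a=\frac g4\left(P^2-2SP-3S^2\right). \tag{7}
$$

The rest of $H_3$ couples three quasiparticles. We assign a sign $s_i=+1$ to each annihilated and $s_i=-1$ to each created quasiparticle, and write

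$$
z_i=s_iz_{k_i},\qquad E_i=s_iE_{k_i},\qquad {\cal N}_i=s_i{\cal N}_{{\bf k}_i},\qquad \sum_i s_i{\bf k}_i=0 .
$$

By Eqs. (3) and (4), the squared vertex is $g\mu v^2/4|z_1z_2z_3|$, with

$$
v=3-z_1z_2-z_2z_3-z_3z_1 .
$$

In second-order perturbation theory, the creation of three quasiparticles and its inverse carry the weight

$$
-\frac16\,\frac{(1+N_1)(1+N_2)(1+N_3)-N_1N_2N_3}{E_{k_1}+E_{k_2}+E_{k_3}} .
$$

The decay of one quasiparticle into two and its inverse carry the weight

$$
-\frac12\,\frac{(1+N_1)(1+N_2)N_3-N_1N_2(1+N_3)}{E_{k_1}+E_{k_2}-E_{k_3}} .
$$

The velocity drops out of the denominators by momentum conservation. In the signed notation these contributions combine to

$$
\Omega_2^b=-\frac{g\mu}{48}\sum_{s_1s_2s_3}\int_{{\bf k}_1}\int_{{\bf k}_2}
\frac{v^2}{z_1z_2z_3}\,
\frac{{\cal N}_1{\cal N}_2+{\cal N}_2{\cal N}_3+{\cal N}_3{\cal N}_1+\frac14}{E_1+E_2+E_3}. \tag{8}
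$$

The numerator vanishes wherever the denominator does. We may therefore integrate its terms separately, each as a principal value. The term $\frac14$ is independent of $T$ and ${\bf w}$, and we omit it. The other three terms are equal by symmetry.

In the term ${\cal N}_1{\cal N}_2$ we can perform the sum over $s_3$. For $s=\pm1$ define

$$
A_s=3-sz_kz_q,\qquad B_s=z_k+sz_q,\qquad \omega_s=E_k+sE_q,\qquad p=|{\bf k}+s{\bf q}| . \tag{9}
$$

Using $E_p/z_p=\epsilon_p$ and $E_pz_p=\epsilon_p+2\mu$, we find

$$
\frac12\sum_{s_3}\frac{(A_s-s_3z_pB_s)^2}{s_3z_p(\omega_s+s_3E_p)}
=\frac{A_s^2\epsilon_p+B_s^2(\epsilon_p+2\mu)+2A_sB_s\omega_s}{E_p^2-\omega_s^2}\equiv R_s . \tag{10}
$$

We now add Eq. (7) and use $z_k^2-1=2\mu/\epsilon_k$. The two-loop potential becomes

$$
\Omega_2=\frac12\int_{\bf k}\int_{\bf q}f({\bf k},{\bf q})\,{\cal N}_{\bf k}{\cal N}_{\bf q},\qquad
f=\frac{g}{z_kz_q}\left[\frac{2\mu^2}{\epsilon_k\epsilon_q}-2-\frac\mu2(R_++R_-)\right]. \tag{11}
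$$

This holds for every velocity $w<\sqrt\mu$. The Landau function $f$ itself depends on neither $T$ nor ${\bf w}$.

### B. The normal density

Expanding ${\cal N}_{\bf k}$ to second order in ${\bf w}$ and using Eq. (2), we obtain the two-loop term at fixed $\mu$,

$$
n_n^{(2)}=-\frac13\int_{\bf k}\int_{\bf q}f({\bf k},{\bf q})\left[k^2N_k''\,{\cal N}_q+{\bf k\cdot q}\,N_k'N_q'\right]. \tag{12}
$$

Equation (6) gives $\mu=\Delta+g(L+S)$ to the required order. Hence

$$
n_n=L(\Delta)+g(L+S)\,\frac{\partial L}{\partial\Delta}+n_n^{(2)},\qquad
\frac{\partial L}{\partial\Delta}=-\frac13\int_{\bf k}\frac{k^2N_k''}{z_k}, \tag{13}
$$

where all spectra are now evaluated with $\mu$ replaced by $\Delta$. We measure energies in units of $\Delta$ and momenta in units of $\sqrt\Delta$.

Only the angular averages $f_0=\langle f\rangle/g$ and $f_1=\langle{\bf k\cdot q}\,f\rangle/g$ are needed. The denominator in Eq. (10) is $(1+\epsilon_p)^2-W_s^2$, with $W_s=\sqrt{1+\omega_s^2}$. Partial fractions therefore give $R_s=\sum_{s'=\pm1}r_{ss'}/(y_{ss'}+s\,{\bf k\cdot q})$, where

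$$
y_{ss'}=1+\epsilon_k+\epsilon_q-s'W_s,\qquad
r_{ss'}=\frac{A_s^2+B_s^2}{2}+s'\,\frac{B_s^2-A_s^2+2A_sB_s\omega_s}{2W_s}. \tag{14}
$$

With $\ell_{ss'}=(2kq)^{-1}\ln|(y_{ss'}+kq)/(y_{ss'}-kq)|$, the averages are

$$
f_0=\frac1{z_kz_q}\left[\frac{2}{\epsilon_k\epsilon_q}-2-\frac12\sum_{s,s'}r_{ss'}\ell_{ss'}\right],\qquad
f_1=-\frac1{2z_kz_q}\sum_{s,s'}s\,r_{ss'}\left(1-y_{ss'}\ell_{ss'}\right). \tag{15}
$$

At large $q$ one finds $\langle R_s\rangle\simeq(1-sz_k)(3-sz_k)/\epsilon_q$, and thus

$$
f_0=-\frac2{z_k}\left(1+\frac2{q^2}\right)+O(q^{-4}).
$$

There is no $q^{-3}$ term. Dimensional regularization of the zero-point part of Eq. (12) therefore just subtracts the two terms shown. The zero-point part of $S$ is $4/3\pi^2$.

Collecting everything, we arrive at our main result,

$$
\boxed{\;n-n_s=\Delta^{3/2}\,\Phi_1(\tau)+g\Delta^2\,\Phi_2(\tau),\qquad\Delta=gn_s\;} \tag{16}
$$

with

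$$
\Phi_1=-\frac1{6\pi^2}\int_0^\infty dk\,k^4N_k' , \tag{17}
$$

$$
\Phi_2=-\frac1{6\pi^2}\int_0^\infty dk\,k^4N_k''\,e_k
-\frac1{12\pi^4}\int_0^\infty\!\!\int_0^\infty dk\,dq\,k^2q^2f_1\,N_k'N_q' , \tag{18}
$$

$$
e_k=\frac1{z_k}\left(\Phi_1+\frac4{3\pi^2}\right)
+\int_0^\infty\frac{q^2dq}{2\pi^2}\left[\left(f_0+\frac1{z_kz_q}\right)N_q+\frac{f_0}2+\frac1{z_k}\left(1+\frac2{q^2}\right)\right]. \tag{19}
$$

Here $E_k=k\sqrt{1+k^2/4}$, $z_k=\sqrt{1+4/k^2}$ and $N(E)=1/(e^{E/\tau}-1)$.

The first term in Eq. (18) is the change in Landau's formula caused by the energy shift $e_k$. The second is a backflow term: the drift of the thermal cloud changes the energy of each quasiparticle. It is absent from Landau's formula even if the corrected spectrum is used there.

All integrals converge, as the following three observations show.

1. For $k,q>0$, the only singular logarithm is $\ell_{-+}$ at $k=q$, where its coefficient $r_{-+}$ vanishes.
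2. For $k\to0$ at fixed $q$, Eq. (10) gives $R_s\simeq2/\epsilon_k\epsilon_q$, which cancels the first term of Eq. (11). The next corrections to $R_+$ and $R_-$ cancel each other. Hence $f_0=O(k)$ and $f_1=O(k^2)$.
3. When both momenta are small, $r_{s+}\simeq9\omega_s^2$. One then has $f_0=O(kq)$ and $f_1=O(k^2q^2)$, up to logarithms.

Thus no infrared divergence remains. The omitted three-loop term is of relative order $na^3$ for $\tau\lesssim1$, up to logarithms, and of absolute order $g^2T^3/\sqrt\Delta$ for $\tau\gg1$.

### C. The region $na\Lambda_{th}^2\gg1$

Here $\tau\ll1$ and only phonons are excited. By the small-momentum behavior just found, all terms of Eq. (18) with two thermal factors are $O(\tau^8)$, up to logarithms. It suffices to know $e_k$ at $\tau=0$, and Appendix A gives

$$
e_k=\frac1{\pi^2}\left(k-\frac{17}{90}k^3\right)+O(k^5\ln k). \tag{20}
$$

The linear term changes the sound velocity by the factor $1+g\sqrt\Delta/\pi^2=1+8\sqrt{na^3/\pi}$. This is the known value [13], which also follows from the Lee–Huang–Yang energy [17]. It provides a check on Eq. (11).

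For a spectrum $E=c_1k+c_3k^3$, Landau's integral is

$$
\frac{2\pi^2T^4}{45c_1^5}-\frac{8\pi^4c_3T^6}{9c_1^8}+\dots
$$

Expanding around $c_1=1$ and $c_3=1/8$, we obtain

$$
\Phi_1=\frac{2\pi^2}{45}\tau^4-\frac{\pi^4}9\tau^6+\dots,\qquad
\Phi_2=-\frac29\tau^4+\frac{428\pi^2}{405}\tau^6+\dots \tag{21}
$$

### D. The region $na\Lambda_{th}^2\ll1$

This is the regime of Ref. [3]. In Appendix B we show that $\Phi_1=\Phi_1^\infty+O(\tau^{-1/2})$ and $\Phi_2=\Phi_2^\infty+O(\tau)$, where

$$
\Phi_1^\infty=\frac{\zeta(3/2)}{(2\pi)^{3/2}}\tau^{3/2}-\frac{2\tau}{3\pi}-\frac{\zeta(1/2)}{(2\pi)^{3/2}}\tau^{1/2},\qquad
\Phi_2^\infty=\frac{\ln3-5/9}{2\pi^2}\tau^2+\frac{10\,\zeta(1/2)}{3(2\pi)^{5/2}}\tau^{3/2}. \tag{22}
$$

The $\tau^2$ term is the classical two-loop result of Ref. [11], expressed in our variables. Comparison with Eq. (21) shows that $\Phi_2$ changes sign as the temperature is raised.

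At fixed $t=T/T_0<1$ we can solve Eq. (16) by iteration. With $s_0=1-t^{3/2}$ and $\zeta=\zeta(3/2)$,

$$
\frac{n_s}{n}=s_0+\frac{8\sqrt\pi}{3\zeta^{2/3}}\,t\sqrt{\gamma s_0}
+\gamma\left[\frac{2\zeta(1/2)}{\zeta^{1/3}}\,t^{1/2}s_0-\frac{8\pi(\ln3-1)}{\zeta^{4/3}}\,t^2\right]+O(\gamma^{3/2}). \tag{23}
$$

The three coefficients are $2.492$, $-2.121$ and $-0.689$. Landau's formula with the quasicondensate density [7,12] does not control the last one, and gives $16\pi/3\zeta^{4/3}=+4.657$ for it.

## IV. The critical region

The loop expansion fails close to $T_c$, but only for the mode with zero Matsubara frequency. We can therefore complete Eq. (16) with two published results.

The first is the matching calculation of Ref. [6]. Let $\kappa=2\zeta(1/2)a/\Lambda_{th}$. To first order in $\kappa$, the static mode $\psi_0$ obeys the classical $|\psi|^4$ theory with an unchanged gradient term, a coupling $g_3$ and a chemical potential $\mu_3$, where

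$$
g_3=(1-6\kappa)g,\qquad \frac{\partial\mu_3}{\partial\mu}=1-2\kappa,\qquad
n=(1-2\kappa)\langle|\psi_0|^2\rangle+n_h(\mu).
$$

The nonstatic modes supply $n_h$, and $\partial n_h/\partial\mu=\kappa/g$ at leading order. The velocity enters Eq. (2) only through $\nabla\to\nabla-i{\bf w}$ and $\mu\to\mu+w^2/2$. Consequently $n_s$ is the helicity modulus of this classical theory.

The second is the pair of universal functions $\lambda(X)$ and $f_s(X)$ tabulated in Ref. [12]. For $X=(\mu_3-\mu_{3c})/(g_3T)^2$, the helicity modulus is $g_3T^2f_s(X)$, and $\langle|\psi_0|^2\rangle$ exceeds its critical value by $g_3T^2\lambda(X)$.

To combine these results with ours, put $\alpha=a/\Lambda_{th}$ and $y=\Lambda_{th}\sqrt\Delta$. Up to logarithms, the terms in $n_n\Lambda_{th}^3-\zeta(3/2)$ have the form

$$
y^j\,(\alpha/y)^{l-1},\qquad j\ge1 .
$$

Here $l$ is the number of loops, and each increase in $j$ costs one power of a static momentum times $\Lambda_{th}$. The matched classical theory contains all terms with $j\le2$, for every $l$. Equation (16) contains all terms with $l\le2$, for every $j$. Their common part is Eq. (22).

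Adding the two and subtracting the common part, we find

$$
n_s=g_3T^2f_s(X), \tag{24}
$$

$$
n=n_c(T)+g_3T^2\big[(1-2\kappa)\lambda(X)+\kappa X\big]
+\Delta^{3/2}\big(\Phi_1-\Phi_1^\infty\big)+g\Delta^2\big(\Phi_2-\Phi_2^\infty\big). \tag{25}
$$

The critical density $n_c(T)$ is obtained by inverting Eq. (1). The last two terms vanish as $n_s\to0$, so the superfluid density vanishes at $T_c$ with the exponent contained in $f_s$.

The common part can be checked independently of Appendix B's treatment of the nonstatic modes. At large $X$, the one-loop classical relations are $\lambda\simeq f_s-2\sqrt{f_s}/3\pi$ and $X\simeq f_s-5\sqrt{f_s}/3\pi$. The term of order $\kappa T\sqrt\Delta$ in $g_3T^2[(1-2\kappa)\lambda+\kappa X]$ is then

$$
\left(2+\frac43-\frac53\right)\frac{\kappa T\sqrt\Delta}{\pi}=\frac{5\kappa T\sqrt\Delta}{3\pi},
$$

where the first contribution comes from $g_3$. This is exactly the $\tau^{3/2}$ term of $\Phi_2^\infty$.

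Every term missing from Eq. (25) has both $l\ge3$ and $j\ge3$. The largest is $\alpha^2y$, which becomes $\alpha^3$ in the critical region. For $T\lesssim\Delta$, all terms with three or more loops are at most of order $g^2\Delta^{5/2}$. Up to logarithms, the error in Eq. (25) is therefore

$$
\delta n=O\!\left(g^2\sqrt\Delta\,(T+\Delta)^2+g^3T^3\right)=O\!\left(n\gamma^{5/2}\right),\qquad 0\le T\le T_c . \tag{26}
$$

Outside the critical region the same bound applies to $n_s$. Inside it, the error amounts to a relative displacement of the temperature by $O(\gamma^3)$, as in Eq. (1).

At fixed $t$, the last term in Eq. (25) is of order $n\gamma^2$, so it is needed at second order. It is not fixed by Refs. [6,7,11,12]. At low temperature, Eq. (16) should be used directly, since its *relative* error is small there.

## V. Conclusions

We have obtained the complete first correction to Landau's formula for the dilute Bose gas, for any value of $na\Lambda_{th}^2$. For $T\lesssim gn$, it reduces the relative error of the normal density from order $(na^3)^{1/2}$ to order $na^3$, up to logarithms. Together with the classical scaling functions, it gives the superfluid fraction through order $(an^{1/3})^2$ in the whole condensed phase. This is the order of Eq. (1) for the critical temperature.

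The result reproduces the known correction to the sound velocity at low temperature and agrees with the independent matching of Ref. [6] at high temperature. We have not evaluated $\Phi_2$ numerically at intermediate $\tau$, where Eqs. (17)–(19) require a two-dimensional quadrature. The critical temperature is an input to Eq. (25), and the practical accuracy of that equation is limited by the tabulated classical functions.

## Appendix A

Here we derive Eq. (20). We set $\mu=1$ and $u=k^2/4$, so that $z_k^2=1+1/u$ and $E_k^2=4u(1+u)$. The zero-temperature shift $\delta E_k=\frac12\int_{\bf q}f$ is the coefficient of $N_{\bf k}$ in $\Omega_2$.

Since $\int_{\bf q}z_q=-4/3\pi^2$ and $\int_{\bf q}z_q^{-1}=8/3\pi^2$, Eq. (7) contributes

$$
\delta E^a_k=-\frac{g}{\pi^2z_k}\left(\frac1u+\frac83\right). \tag{A1}
$$

In Eq. (8), the term linear in $N_1$ is proportional to $s_2+s_3$, so only $s_2=s_3$ survives. With $p=|{\bf k+q}|$,

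$$
\delta E_k^b=-\frac{g}{8z_k}\int_{\bf q}\sum_{s=\pm1}\frac{[3-z_qz_p-sz_k(z_q+z_p)]^2}{z_qz_p\,(E_q+E_p+sE_k)} . \tag{A2}
$$

We substitute $1+\epsilon_q=\cosh(\theta+\beta)$ and $1+\epsilon_p=\cosh(\theta-\beta)$, and write $C=\cosh\theta$ and $c=\cosh\beta$. Then

$$
z_qz_p=\frac{C+c}{C-c},\qquad z_q+z_p=\frac{2\sinh\theta}{C-c},\qquad E_q+E_p=2c\sinh\theta,
$$

and $\int_{\bf q}=(2\pi^2k)^{-1}\int d\theta\,d\beta\,(C^2-c^2)$. The triangle inequalities become

$$
(C+1)(c-1)\le u\le(C-1)(c+1).
$$

Equation (A2) now reads $\delta E_k^b=-gJ/4\pi^2kz_k$, where

$$
J=\int dC\,d\beta\;\frac{c(C-2c)^2+z_k^2c(C^2-1)+2(1+u)(C-2c)}{c^2(C^2-C_0^2)},\qquad C_0^2=1+\frac{u(1+u)}{c^2}. \tag{A3}
$$

Polynomial division brings the integrand to the form

$$
\frac{2+1/u}{c}+\frac{2+2u-4c^2}{c^2(C+C_0)}+\frac{\rho}{C^2-C_0^2}. \tag{A4}
$$

Here $\rho$ is the numerator of Eq. (A3) at $C=C_0$, divided by $c^2$. It vanishes to first order in $u$ and $c-1$. Because $c-1\le u/2$, the last term contributes only $O(ku^2\ln u)$.

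For $C\ge1+u/2$, the range of $\beta$ is $\cosh\beta\le1+\delta$, with $\delta=u/(C+1)$. In the first term we use

$$
\int\frac{d\beta}{c}=2\sqrt{2\delta}\left(1-\frac{5\delta}{12}+\frac{43\delta^2}{160}+\dots\right).
$$

Integrating over $C$ and dropping the power divergence gives $k(-4-4u/3+9u^2/40)$. The remaining strip $\sqrt{1+u}\le C\le1+u/2$ adds its area, $ku^2/24$.

For the second term in Eq. (A4), the integral over $\beta$ is

$$
\frac{2\sqrt{2\delta}}{C+1}\left(-2+2u-\frac\delta6+\dots\right),
$$

and the integral over $C$ then gives $k(-4+40u/9)$. Thus

$$
\frac Jk=\left(2+\frac1u\right)\left(-4-\frac{4u}3+\frac{4u^2}{15}\right)-4+\frac{40u}9+\dots
=-\frac4u-\frac{40}3+\frac{92u}{45}+\dots
$$

The $1/u$ term cancels against Eq. (A1), leaving

$$
\delta E_k=\frac{g}{\pi^2z_k}\left(\frac23-\frac{23u}{45}+O(u^2\ln u)\right). \tag{A5}
$$

At $\tau=0$, Eq. (19) gives $e_k=\delta E_k/g+4/3\pi^2z_k$. With $1/z_k=k/2-k^3/16+\dots$ we obtain Eq. (20).

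## Appendix B

Here we derive Eq. (22). It is convenient to write Eq. (8) in imaginary time. The propagators $G=\langle\sigma\sigma\rangle$, $D=\langle\chi\chi\rangle$ and $Y=\langle\sigma\chi\rangle$ have the Fourier transforms

$$
\frac{\epsilon_k}{\tilde\omega^2+E_k^2},\qquad
\frac{\epsilon_k+2\mu}{\tilde\omega^2+E_k^2},\qquad
\frac{-\tilde\omega}{\tilde\omega^2+E_k^2},
$$

where $\tilde\omega=\omega_n-i{\bf w\cdot k}$ and $\omega_n$ is a Matsubara frequency. Wick's theorem and $Y(-x)=-Y(x)$ give

$$
\Omega_2^b=-\frac{g\mu}2\int d^4x\left(3G^3+GD^2+6GY^2-2DY^2\right). \tag{B1}
$$

We split each line into a static and a nonstatic part, and use the abbreviations

$$
\Theta=\frac T{2\pi},\qquad M=2\sqrt\mu,\qquad n_T=\frac{\zeta(3/2)}{\Lambda_{th}^3},\qquad b=\frac{\zeta(1/2)}{T\Lambda_{th}^3}.
$$

**Static lines only.** Let $h(r)=(1-e^{-Mr})/M^2r$. To order $w^2$, and after averaging over the direction of ${\bf w}$,

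$$
G=\Theta e^{-Mr}\left(\frac1r+\frac{2w^2}{3M}\right),\qquad
D=\Theta\left(\frac1r+\frac43w^2h\right),\qquad
Y^2=\frac43\Theta^2w^2h'^2 .
$$

The static parts of $S$ and $P$ are therefore

$$
S_0=-\Theta M+\frac{2\Theta w^2}{3M},\qquad P_0=\frac{4\Theta w^2}{3M}.
$$

The $w^2$ term of Eq. (7) is $\frac53g\Theta^2w^2$. That of Eq. (B1) is $-\frac14g\Theta^2w^2I$, with

$$
I=\int_0^\infty dr\left[6e^{-3r}+\frac23e^{-r}+\frac83\,\frac{e^{-r}-e^{-2r}}{r}\right]+\frac43\left[6Q(1)-2Q(0)\right],
$$

$$
Q(s)=\int_0^\infty\frac{dr}{r^3}\,e^{-sr}\left[1-(1+r)e^{-r}\right]^2
=-\frac12-\frac{s^2}2\ln s+(s^2-1)\ln(s+1)+\left(1-\frac{s^2}2\right)\ln(s+2).
$$

The first integral is $\frac83(1+\ln2)$. Since $Q(0)=\ln2-\frac12$ and $Q(1)=\frac12\ln3-\frac12$, we find $I=4\ln3$. The static lines thus contribute $g\Theta^2(2\ln3-10/3)$ to $n_n^{(2)}$.

**Nonstatic lines.** These can be expanded in $\mu$ and $w^2$. We need the standard sums [6]

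$$
T\sum_{n\ne0}\int_{\bf k}\frac1{\omega_n^2+\epsilon_k^2}=2b,\qquad
T\sum_{n\ne0}\int_{\bf k}\frac1{(i\omega_n+\epsilon_k)^2}=b .
$$

They imply that the nonstatic parts of $S$ and $P$ are

$$
S_h=n_T-3b\mu+\tfrac12bw^2,\qquad P_h=n_T+b\mu+\tfrac12bw^2 .
$$

They also give, for nonstatic lines, $\int G^2=\int D^2=\int GD=3b/2$ and $\int Y^2=-b/2$.

Frequency conservation forbids exactly two static lines in Eq. (B1). The terms with one static line give $-gb\mu(6S_0+2P_0)$. The mixed terms of Eq. (7) give

$$
g\left[2b\mu P_0-(2n_T-4b\mu+bw^2)S_0\right],
$$

and its purely nonstatic terms give $-g(n_T+bw^2/2)^2$. The terms containing $P_0$ cancel. All remaining contributions to $n_n^{(2)}$, including Eq. (B1) with three nonstatic lines, are $O(gT\mu)$. Hence

$$
\frac{n_n^{(2)}}g=\frac{8n_T\Theta}{3M}+2n_Tb+\Theta^2\left(2\ln3-\frac{10}3\right)-\frac43b\Theta M+O(T\mu). \tag{B2}
$$

**Elimination of $\mu$.** The same separation gives

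$$
L=n_T-\tfrac23\Theta M-b\mu+\dots,\qquad S=n_T-\Theta M-3b\mu+\dots
$$

The first of these is $\Phi_1^\infty$. Together they imply

$$
(L+S)\frac{\partial L}{\partial\mu}=-\frac{8n_T\Theta}{3M}-2n_Tb+\frac{20}9\Theta^2+3b\Theta M+O(T\mu). \tag{B3}
$$

In Eq. (13), the Hartree–Fock terms proportional to $n_T$ cancel between Eqs. (B2) and (B3), as anticipated in Sec. II. What remains is

$$
\Delta^2\Phi_2=\Theta^2\left(2\ln3-\frac{10}9\right)+\frac53b\Theta M+O(T\Delta),\qquad M=2\sqrt\Delta,
$$

which is Eq. (22).
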